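\documentclass[aps,prl,groupedaddress,fleqn,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Stability of a quantum liquid and a Debye bound on its heat capacity at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-point energy of a quantum liquid has been argued to fall on heating and to compete with longitudinal phonons in the heat capacity. The outcome of this competition was previously found within a model of the spectrum. We obtain it from the many-body Hamiltonian. For bosons or distinguishable particles with a smooth, superstable, short-range pair potential in $d\le 3$ dimensions, we prove that the specific heat obeys $c_v\ge\kappa\min(T^d,1)$, where $\kappa>0$ does not depend on the size of the system. The inequality holds for $c_v$ itself at each temperature, at any density and coupling strength, and follows from an explicit bound containing only equilibrium pair averages. No quasi-particles, relaxation law or decay of correlations are assumed. In the absence of exchange, we also bound $c_v$ from below in terms of the incoherent scattering function, which records the particle jumps behind the anomaly.
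\end{abstract}

\maketitle

Zero-point motion decides whether matter can stay liquid down to absolute zero, yet it seldom appears in a calculation of heat capacity, because a fixed spectrum contributes only a constant to the energy. The spectrum of a liquid is not fixed. In Frenkel's picture, shear waves exist above a frequency $\omega_{\rm F}$ set by the rate of particle jumps, and this threshold rises on heating \cite{frenkel}.

Trachenko and Brazhkin \cite{tb} pointed out that the loss of these waves lowers the vacuum energy. With a Debye spectrum of cutoff $\omega_{\rm D}$, they found the low-temperature specific heat
\begin{equation}
c_v=\frac{4\pi^4}{5}\left(\frac{T}{\hbar\omega_{\rm D}}\right)^3-3\hbar\left(\frac{\omega_{\rm F}}{\omega_{\rm D}}\right)^3\frac{d\omega_{\rm F}}{dT}.
\label{model}
\end{equation}
For Arrhenius and power-law forms of $\omega_{\rm F}(T)$, they showed that the longitudinal term outweighs the vacuum term if the barrier to a jump exceeds $\hbar\omega_{\rm D}$. They identified this condition with the stability of the condensed phase.

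It is natural to ask how much of this conclusion belongs to the liquid and how much to the model. The canonical heat capacity is a variance, so it cannot be negative. Nothing obvious, however, prevents a temperature-dependent spectrum from cancelling the phonon term, either in some range of temperature or to leading order as $T\to0$.

We prove that this cancellation never happens in a stable system of bosons or distinguishable particles. A term with the Debye power of temperature always survives, with a coefficient that stays positive in the thermodynamic limit. The proof uses longitudinal density fluctuations only. The condition on the barrier is replaced by superstability, a standard property of the pair potential.

Earlier work approaches the problem from several sides. The phonon theory of liquid thermodynamics \cite{bolmatov} has been refined to include the gap in wave number and overdamped shear motion \cite{gapped,liu}, with the density of states as an input. Landau's $T^3$ law \cite{landau} rests on a phonon spectrum. Feynman's variational argument bounds the energy of a single excitation \cite{feynman}, and G\"otze and Wagner recovered the $T^3$ law as $T\to0$ in the Green-function formalism \cite{gw}.

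Rigorous results are of two kinds. The free energy of the dilute Bose gas, including its thermal phonons, is known up to an error that is small in the gas parameter \cite{lower,upper}. A bound on the free energy cannot be differentiated, and it leaves room for $c_v$ to vanish on an interval. For lattice systems with bounded local interactions, thermal variances have been bounded from below at fixed temperature \cite{anshu}, recently uniformly in the volume \cite{convex}. We know of no earlier proof of a Debye bound, valid at each temperature, on the heat capacity of an interacting liquid in the continuum.

We set $\hbar=m=k_{\rm B}=1$ and $\beta=1/T$. Consider $N$ spinless bosons, or distinguishable particles, in a periodic cube of side $L$ in $d\le3$ dimensions, with density $\rho=N/L^d$ and Hamiltonian
\begin{equation}
H=-\tfrac12\Delta+W,\qquad W=\sum_{i<j}v(x_i-x_j).
\label{ham}
\end{equation}
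The potential $v$ is smooth, even and periodic, and may take either sign. Angular brackets denote the canonical average, and $Nc_v=\beta^2(\langle H^2\rangle-\langle H\rangle^2)$.

Let $r_{ij}$ be the periodic distance between two particles and let $k_{ij}=\|\nabla^2v(x_i-x_j)\|$ be the operator norm of the Hessian, the spring constant of the pair. We define a frequency and a velocity by
\begin{equation}
\begin{aligned}
&\Omega^2=\frac2N\Big\langle\sum_{i<j}k_{ij}\Big\rangle,\\
&c_*^2=\frac2N\Big\langle\sum_{i<j}k_{ij}r_{ij}^2\Big\rangle+12d\,(\Omega+T).
\end{aligned}
\label{cstar}
\end{equation}
They play the roles of the Einstein frequency and the high-frequency speed of sound.

Divide the cube into $n=(L/\ell)^d$ cells of side $\ell$, and fix a smooth function $\phi$, supported inside one cell, such that
\begin{equation}
\|\nabla^2\phi\|\le1,\quad |\nabla\phi|\le\frac{\ell}{4},\quad \int|\nabla\phi|^2\ge\frac{\ell^{d+2}}{144}.
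\label{phi}
\end{equation}
Such a function exists. The radial profile with slope $\min(r,\ell/2-r)$ for $r\le\ell/2$ meets the first two conditions, and its integral is $\ell^{d+2}$ times $1/48$, $\pi/192$ and $11\pi/3840$ for $d=1,2,3$. These numbers exceed $1/144$, which leaves room to shrink and smooth the profile. Let $\gamma$ be the ratio of the mean square of $\sum_i|\nabla\phi(x_i)|^2$ to the square of its mean.

Our first result is that, for any $N$, $T$ and $v$, and any division with $\ell\ge6c_*/T$,
\begin{equation}
c_v\ \ge\ \frac{1}{90\,\gamma\rho\ell^d}\ \ge\ \frac{1}{90\,(\rho\ell^d+9S_{\max})},
\label{main}
\end{equation}
where $S_{\max}$ is the supremum of the static structure factor over nonzero wave vectors. Thus each cell of the size of a thermal phonon carries a heat capacity of at least $1/(90\gamma)$.

Our second result concerns large systems. Let $v$ be the periodic sum of a fixed smooth, even potential $v_\infty$. Suppose that $v_\infty$ and all its derivatives are $O(|x|^{-d-\eta})$, and that $\nabla^2v_\infty=O(|x|^{-d-2-\eta})$, for some $\eta>0$. This allows van der Waals tails. Suppose also that the interaction is superstable \cite{ruelle}: there are positive constants $A_1$, $A_2$ and $r_0$ such that, for all large $L$ and all configurations,
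\begin{equation}
W\ge A_1P-A_2N,
\label{stable}
\end{equation}
where $P$ is the number of pairs closer than $r_0$. Then there are $\kappa>0$ and $L_0$, depending only on $d$, $v_\infty$ and an upper bound on $\rho$, such that
\begin{equation}
c_v\ge\kappa\min(T^d,1)
\label{debye}
\end{equation}
for every $T>0$ and every $L\ge L_0\max(1,1/T)$.

We begin the proof by writing the heat capacity as a norm. Let $X=(x_1,\dots,x_N)$ and let $K_\sigma(X,X')$ be the kernel of $e^{-\sigma H}$, averaged over permutations of $X'$ for bosons. It is smooth and strictly positive. Put $u_\sigma=-\ln K_\sigma$. Derivatives and $H$ will always act on $X$. For $0<\sigma<\beta$,
\begin{equation}
\mu_\sigma(X,X')=K_\sigma(X,X')K_{\beta-\sigma}(X,X')/Z
\label{mu}
\end{equation}
is a probability density, where $Z$ is the partition function. Its marginal in $X$ is the equilibrium distribution of positions.

Choose real eigenfunctions $\psi_m$, with energies $E_m$ and Gibbs weights $p_m$, and define
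\begin{equation}
\Psi=\frac{K_{\beta/2}}{\sqrt Z}=\sum_m\sqrt{p_m}\,\psi_m(X)\psi_m(X').
\end{equation}
Then $Nc_v=\beta^2\|(H-\langle H\rangle)\Psi\|^2$. We write $u=u_{\beta/2}$, and $\E$ for the average with density $\Psi^2=\mu_{\beta/2}$.

For a vector field $Y(X,X')$ with $dN$ components, let $DY=\nabla\cdot Y-2Y\cdot\nabla u$. Integration by parts gives $\E[F\,DY]=-\E[Y\cdot\nabla F]$ for any smooth $F$. Taking $F=DY$ and integrating by parts once more yields
\begin{equation}
\E(DY)^2=\E\left[{\rm tr}(\nabla Y)^2+2\nabla^2u(Y,Y)\right].
\label{bochner}
\end{equation}
This identity will make the bound extensive without any information about correlations between distant cells.

Let $Q_a(X)$ be a finite set of real functions for which $U_a=e^{iQ_a}$ is smooth, periodic and, for bosons, symmetric. Put $R_a=Q_a(X)-Q_a(X')$ and
\begin{equation}
f=-\sum_a\cos R_a,\qquad Y=\nabla f=\sum_a\sin R_a\,\nabla Q_a.
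\label{field}
\end{equation}
The vector $[H,f]\Psi=-\frac12\Psi\,DY$ is orthogonal to $\Psi$. To find its overlap with $H\Psi$, we use
\begin{equation*}
(H^j\Psi,\cos R_a\,H^l\Psi)=\sum_{m,m'}\sqrt{p_mp_{m'}}\,E_m^jE_{m'}^l|U_{a,mm'}|^2.
\end{equation*}
Symmetrizing in $m$ and $m'$, we obtain $(H\Psi,[H,f]\Psi)=-\frac12\sum_a\Gamma_a$, where
\begin{equation}
\Gamma_a=\sum_{m,m'}\sqrt{p_mp_{m'}}\,(E_{m'}-E_m)^2|U_{a,mm'}|^2.
\label{gamma}
\end{equation}
The Cauchy--Schwarz inequality now gives
\begin{equation}
Nc_v\ \ge\ \beta^2\,\frac{\left(\sum_a\Gamma_a\right)^2}{\E(DY)^2}.
\label{cs}
\end{equation}

Testing a fluctuation against a divergence is familiar from Mermin's classical inequality \cite{mermin}, and is related to Chatterjee's method for lower bounds on fluctuations \cite{chatterjee}. The useful feature of (\ref{cs}) is that it is applied to two configurations half a period apart in imaginary time. Every quantity on its right side refers to a single temperature, so the temperature derivative of the spectrum, which produces the anomaly in (\ref{model}), is never needed.

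The denominator of (\ref{cs}) requires an upper bound on $\nabla^2u$, an estimate of the type of Li, Yau and Hamilton \cite{liyau,hamilton}. We derive it by the comparison argument of stochastic control \cite{fs}. Fix $X'$ and $0<t<\sigma$. With $B_s$ a standard Brownian motion, consider
\begin{equation}
dX_s=b_s\,ds+dB_s,\qquad b_s=-\nabla u_{\sigma-s}(X_s),
\label{diff}
\end{equation}
for $0\le s\le t$. The product in (\ref{mu}) solves the Fokker--Planck equation of this process. Hence, if $(X_0,X')$ has density $\mu_\sigma$, then $(X_s,X')$ has density $\mu_{\sigma-s}$, and $X_s$ has the equilibrium distribution for all $s$.

The heat equation for $K_\sigma$ reads $\partial_\sigma u_\sigma=\frac12\Delta u_\sigma-\frac12|\nabla u_\sigma|^2+W$. Let $\tilde X_s$ be driven by the same $B_s$ with any adapted, square-integrable drift $\tilde b_s$. By It\^o's formula, the drift of $u_{\sigma-s}(\tilde X_s)$ is $\frac12|\tilde b+\nabla u_{\sigma-s}|^2-\frac12|\tilde b|^2-W$. Averaging over $B$ gives
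\begin{equation*}
u_\sigma(\tilde X_0)\le\E_B\Big[u_{\sigma-t}(\tilde X_t)+\int_0^t\big(\tfrac12|\tilde b_s|^2+W(\tilde X_s)\big)ds\Big],
\end{equation*}
with equality for the process (\ref{diff}).

Let $\xi_s$ be bounded, adapted and absolutely continuous, with $\E_B\int|\dot\xi_s|^2ds<\infty$ and $\xi_t=0$. Apply the last inequality to $\tilde X=X\pm\epsilon\xi$, add the two cases and subtract twice the equality. The terminal terms cancel. Dividing by $\epsilon^2$ and letting $\epsilon\to0$, we find at the point $X_0$
\begin{equation}
\nabla^2u_\sigma(\xi_0,\xi_0)\le\E_B\int_0^t\left[|\dot\xi_s|^2+\nabla^2W(\xi_s,\xi_s)\right]ds,
\label{hess}
\end{equation}
where $\nabla^2W$ is evaluated at $X_s$. In averages over the process, $\E$ will include $\E_B$.

We first use (\ref{hess}) to bound the drift. Take $\xi_s=h(s)e$ with $h(s)=\sinh[\Omega(t-s)]/\sinh(\Omega t)$, sum over an orthonormal basis of vectors $e$, and average with $\mu_\sigma$. Since $\langle\Delta W\rangle\le dN\Omega^2$, the mean of $\Delta u_\sigma$ is at most
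\begin{equation}
dN\int_0^t(\dot h^2+\Omega^2h^2)\,ds=dN\Omega\coth\Omega t.
\label{coth}
\end{equation}
We have $\Omega\coth\Omega t\le\Omega+1/t$, and we may let $t\to\sigma$. Also, $\Delta u_\sigma=|\nabla u_\sigma|^2-\Delta K_\sigma/K_\sigma$, and the $\mu_\sigma$-mean of $-\Delta K_\sigma/K_\sigma$ is $\langle-\Delta\rangle\ge0$. Therefore
\begin{equation}
\int\mu_\sigma|\nabla u_\sigma|^2\le dN(\Omega+1/\sigma).
\label{drift}
\end{equation}

From now on $\sigma=\beta/2$. We need (\ref{hess}) for a slowly varying displacement $Y_i=w(x_i)$. Here $w$ is a smooth periodic vector field with $\|\nabla w\|\le\lambda$, which may depend on $(X_0,X')$ and is held fixed during the motion.

The choice of $\xi$ is the main difficulty. If each particle keeps its initial displacement, neighbours at a later time have unrelated displacements and the potential term is large. If the displacement follows the instantaneous position, $\dot\xi$ does not exist. We therefore let it follow an absolutely continuous path that stays close to the particle, using the pursuit process of Lifshits and Setterqvist \cite{ls}.

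For each Cartesian coordinate of each particle, define a lag $y$ by
\begin{equation}
dy=dB-\zeta\tan(\zeta y)\,ds,\qquad y(0)=0,
\end{equation}
where $\zeta^2=2\Omega$ and $B$ is the corresponding component of the noise in (\ref{diff}). The non-negative function $-\ln\cos\zeta y$ has drift $\frac12\zeta^2(1-\tan^2\zeta y)$. Stopping the process before $|y|$ reaches $\pi/2\zeta$ shows that the mean of this function is at most $\zeta^2s/2$. So the boundary is never reached, and
\begin{equation}
|y|<\frac{\pi}{2\zeta},\qquad \int_0^s\E\tan^2(\zeta y)\,ds'\le s.
\label{lag}
\end{equation}
If $\Omega=0$, we take $y=B$; no bound on $y$ is then needed, because all $k_{ij}$ vanish.

The paths $\bar x_i=x_i-y_i$ are absolutely continuous, and each component of their velocity equals the corresponding component of $b+\zeta\tan\zeta y$. We choose
\begin{equation}
\xi_i(s)=h(s)\,w(\bar x_i(s)),\qquad h(s)=1-s/t.
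\end{equation}
Since $\ddot h=0$, we have $|\dot\xi_i|^2=\partial_s(h\dot h|w|^2)+h^2|\partial_sw|^2$, with $w=w(\bar x_i)$. Hence
\begin{equation}
\int_0^t|\dot\xi|^2ds\le\frac{|Y|^2}{t}+\lambda^2\int_0^th^2\sum_i|\dot{\bar x}_i|^2ds.
\label{kin}
\end{equation}

By (\ref{drift}) and $h/(\beta/2-s)\le1/t$, we have $\int h^2\,\E|b|^2ds\le dN(\Omega t/3+1/2)$. By (\ref{lag}), and because $h^2$ decreases, each coordinate satisfies $\int h^2\zeta^2\,\E\tan^2(\zeta y)\,ds\le2\Omega t/3$. Using $(\alpha+\alpha')^2\le2\alpha^2+2\alpha'^2$, the mean of the last integral in (\ref{kin}) is therefore at most $dN(2\Omega t+1)$.

The potential term involves only differences of displacements. The distance between $\bar x_i$ and $\bar x_j$ is at most $r_{ij}+|y_i|+|y_j|$, and $|y_i|^2\le d\pi^2/8\Omega$. It follows that
\begin{equation}
\nabla^2W(\xi,\xi)\le\lambda^2h^2\sum_{i<j}k_{ij}\left(2r_{ij}^2+\frac{d\pi^2}{\Omega}\right).
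\label{pot}
\end{equation}
We average (\ref{pot}) with the equilibrium distribution, insert it and (\ref{kin}) in (\ref{hess}), and let $t\to\beta/2$. The result is
\begin{equation*}
\begin{aligned}
&2\,\E\nabla^2u(Y,Y)\le4T\,\E|Y|^2\\
&\ +\frac{\beta\lambda^2}{3}\Big[2\Big\langle\sum_{i<j}k_{ij}r_{ij}^2\Big\rangle+\Big(6+\frac{\pi^2}{2}\Big)dN\Omega+6dNT\Big].
\end{aligned}
\end{equation*}
Comparison with (\ref{cstar}) gives
\begin{equation}
2dN\lambda^2+2\,\E\nabla^2u(Y,Y)\le4T\,\E|Y|^2+\frac{\beta}{3}N\lambda^2c_*^2.
\label{key}
\end{equation}

We now specialize to density fluctuations. Let $\phi_a$ be the translate of $\phi$ to cell $a$, and set
\begin{equation}
Q_a=\lambda\sum_i\phi_a(x_i),\qquad G_a=|\nabla Q_a|^2.
\end{equation}
By translation invariance, all cells have the same averages. We write $g=\langle G_a\rangle$, so that $\langle G_a^2\rangle=\gamma g^2$, and we fix the amplitude $\lambda$ by
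\begin{equation}
\gamma g=2T/3.
\label{amp}
\end{equation}
From (\ref{phi}) and $\ell\ge6\beta c_*$, we get $ng\ge N\lambda^2\ell^2/144\ge N\lambda^2\beta^2c_*^2/4$.

The vectors $\nabla Q_a$ are mutually orthogonal, since each particle lies in the support of at most one $\phi_a$. Any field $Y=\sum_a\theta_a\nabla Q_a$ with $|\theta_a|\le1$ therefore has $|Y|^2\le\sum_aG_a$. It is also of the form $Y_i=w(x_i)$ with $\|\nabla w\|\le\lambda$. For all such fields, (\ref{key}) becomes
\begin{equation}
2dN\lambda^2+2\,\E\nabla^2u(Y,Y)\le\tfrac{16}{3}\,nTg.
\label{key2}
\end{equation}

We use (\ref{key2}) twice. For the field (\ref{field}),
\begin{equation*}
\nabla Y=\sum_a\cos R_a\,\nabla Q_a\otimes\nabla Q_a+\sum_a\sin R_a\,\nabla^2Q_a.
\end{equation*}
The squared Hilbert--Schmidt norms of the two sums are at most $\sum_aG_a^2$ and $dN\lambda^2$. Equations (\ref{bochner}), (\ref{amp}) and (\ref{key2}) then bound the denominator of (\ref{cs}):
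\begin{equation}
\E(DY)^2\le2n\gamma g^2+\tfrac{16}{3}\,nTg=\tfrac{20}{3}\,nTg.
\label{den}
\end{equation}
Next, take constant coefficients $\theta_a=\pm1$, for which ${\rm tr}(\nabla Y)^2\le dN\lambda^2$. Averaging (\ref{bochner}) over all choices of signs removes the cross terms and leaves, for each cell,
\begin{equation}
\E(D\nabla Q_a)^2\le\tfrac{16}{3}\,Tg.
\label{one}
\end{equation}

It remains to bound the numerator. We drop the cell index and put $\delta=\E(1-\cos R)$. Integration by parts gives $\E[\sin R\;D\nabla Q]=-\E[G\cos R]$, so that
\begin{equation*}
g=\E\left[G(1-\cos R)-\sin R\;D\nabla Q\right].
\end{equation*}
Since $(1-\cos R)^2+\sin^2R=2(1-\cos R)$, the Cauchy--Schwarz inequality with (\ref{amp}) and (\ref{one}) yields
\begin{equation}
g^2\le2\delta\left(\gamma g^2+\tfrac{16}{3}Tg\right)=12\,Tg\,\delta.
\label{delta}
\end{equation}

To pass from $\delta$ to $\Gamma$, we use the $f$-sum rule $\langle U^\dagger HU-H\rangle=g/2$, in which the current term vanishes because the eigenfunctions are real. The matrix $|U_{mm'}|^2$ is symmetric and its rows sum to one. The non-negative numbers
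\begin{equation*}
\nu_{mm'}=|U_{mm'}|^2(p_m-p_{m'})(E_{m'}-E_m)/g
\end{equation*}
therefore sum to one, and $\delta=\frac12\sum|U_{mm'}|^2(\sqrt{p_m}-\sqrt{p_{m'}})^2$. With $z=\beta(E_{m'}-E_m)/2$, this formula and (\ref{gamma}) become
\begin{equation}
\Gamma=Tg\sum\nu\,\frac{z}{\sinh z},\quad
\delta=\frac{g}{4T}\sum\nu\,\frac{\tanh(z/2)}{z}.
\end{equation}
For all real $z$, we have $z/\sinh z\ge4\tanh(z/2)/z-1$. Indeed, the difference of the two sides, multiplied by $z\sinh z$, is
\begin{equation*}
z^2+z\sinh z-4(\cosh z-1)=\sum_{j\ge3}\frac{(2j-4)z^{2j}}{(2j)!}\ge0.
\end{equation*}
Together with (\ref{delta}), this gives
\begin{equation}
\Gamma\ge16T^2\delta-Tg\ge Tg/3.
\label{num}
\end{equation}

Inserting (\ref{den}) and (\ref{num}) in (\ref{cs}), we obtain $Nc_v\ge ng/(60T)=n/(90\gamma)$. As $N=n\rho\ell^d$, this is the first inequality in (\ref{main}). For the second, put $\chi=|\nabla\phi|^2$. Fourier expansion bounds the variance of $\sum_i\chi(x_i)$ by $S_{\max}\,\rho\int\chi^2$. Then (\ref{phi}) gives $\gamma\le1+9S_{\max}/(\rho\ell^d)$, which completes the proof of (\ref{main}).

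Stability has not been used so far. Its role is to keep $c_*$ and $\gamma$ under control as the system grows and cools, and this leads to (\ref{debye}). Below, $M$ denotes constants that depend only on $d$, $v_\infty$ and an upper bound on $\rho$.

The free energy of $-\frac12\Delta+sW$ is concave in $s$, so $\langle W\rangle$ does not exceed its value in the ideal gas at the same temperature. In a state with given momentum occupation numbers, the direct and exchange energies are each at most $\frac12\rho N\int|v_\infty|$. Hence (\ref{stable}) gives $\langle P\rangle\le MN$ at all temperatures.

Divide the system into small equal cubes with diameter between $r_0/2$ and $r_0$, and let $N_{\bf j}$ be their occupation numbers. Then $\sum_{\bf j}N_{\bf j}^2\le N+2P$. For any $J\ge0$,
\begin{equation}
\sum_{{\bf j},{\bf j}'}J({\bf j}-{\bf j}')\langle N_{\bf j}N_{{\bf j}'}\rangle\le MN\sum_{\bf j}J({\bf j}).
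\label{pairs}
\end{equation}
First let $J$ be the maximum of $k_{ij}(1+r_{ij}^2)$ over positions in the two cubes. The decay of $v_\infty$ makes $J$ summable uniformly in $L$, so $\Omega\le M$ and $c_*^2\le M(1+T)$.

Next let $J$ be the indicator that two cubes are within a distance $\sqrt d\,\ell$. The number $N_\ell$ of particles in a cell then obeys $n\langle N_\ell^2\rangle\le MN(1+\ell)^d$. By (\ref{phi}), $\gamma\le81\langle N_\ell^2\rangle/(\rho\ell^d)^2$, so
\begin{equation}
\gamma\rho\ell^d\le M(1+\ell)^d.
\end{equation}
If $L\ge L_0\max(1,1/T)$ with $L_0$ large enough, then $L\ge6c_*/T$. We can choose $\ell$ between $6c_*/T$ and $12c_*/T$ with $L/\ell$ an integer. Then $\ell\le M(1+1/T)$, and (\ref{main}) gives (\ref{debye}).

The bound passes to the thermodynamic limit. Equation (\ref{debye}) says that the second temperature derivative of the free energy per particle is at most $-\kappa\min(T^{d-1},1/T)$. Any limiting free energy inherits this inequality in the sense of distributions, and at each point where it is twice differentiable. The statement covers superfluid and normal liquids, crystals and coexisting phases alike.

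Three comments on the result are in order. First, an interacting liquid has no unique division of its energy into vacuum and thermal parts, and we have not evaluated the vacuum term of (\ref{model}). Our bound holds for every such division: however negative the vacuum contribution is, the remainder exceeds it in magnitude by at least $\kappa\min(T^d,1)$.

Second, the powers of temperature are the expected ones. In three dimensions, (\ref{debye}) has the $T^3$ law measured in superfluid helium \cite{greywall} and tends to a constant at high temperature. For $v=0$, (\ref{cstar}) allows $\ell\propto T^{-1/2}$, the scale that gives the $T^{3/2}$ law of the ideal Bose gas. Translation invariance is essential. Particles pinned in external wells can have an exponentially small heat capacity, and for them (\ref{pot}) fails.

Third, the numerical coefficient is far from optimal. With $\gamma\approx1$ and $\ell\approx6c_*/T$, (\ref{main}) gives about $5\times10^{-5}(T/c_*)^3$ per unit volume. Landau's value is $(2\pi^2/15)(T/c)^3$, where $c$ is the speed of sound. Little of this loss is inherent in (\ref{cs}). For one oscillator of frequency $\omega$, the small-amplitude choice $f=R^2/2$ returns the exact heat capacity divided by $2+\tanh^2(\beta\omega/4)$.

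The same method says something about the jumps themselves. For distinguishable particles, that is, when exchange is neglected as in (\ref{model}), we may take the $Q_a$ to be the $dN$ coordinates multiplied by a wave number $q>0$ allowed by the box. The mean of the $\Gamma_a$ is then
\begin{equation}
\Gamma_q=\int\omega^2e^{-\beta\omega/2}S_{\rm s}(q,\omega)\,d\omega,
\end{equation}
where $S_{\rm s}$ is the incoherent dynamic structure factor, normalized to one and averaged over the coordinate axes.

Each component of $Y$ is now bounded by $q$, and ${\rm tr}(\nabla Y)^2\le dNq^4$. The mean of $\nabla^2W(Y,Y)$ along the process is at most $4dq^2\langle\sum_{i<j}k_{ij}\rangle=2dNq^2\Omega^2$. Use (\ref{hess}) with $\xi_s=h(s)Y$, taking $h$ as in (\ref{coth}) with $\sqrt2\,\Omega$ in place of $\Omega$. This gives $\E\nabla^2u(Y,Y)\le dNq^2(\sqrt2\,\Omega+2T)$. Equations (\ref{bochner}) and (\ref{cs}) then yield our third result,
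\begin{equation}
c_v\ \ge\ \frac{d\,\Gamma_q^2}{T^2q^2\,(q^2+3\Omega+4T)}.
\label{self}
\end{equation}

Inequality (\ref{self}) is exact, and the following reading of it is an illustration that assumes a line shape. Suppose that jumps produce a Lorentzian line of fixed weight and width $\omega_{\rm F}\ll T$, extending to frequencies of order $T$. Then $\Gamma_q$ is at least of order $\omega_{\rm F}T$, and (\ref{self}) gives a positive bound of order $\omega_{\rm F}^2$. The anomaly in (\ref{model}) is of order $\omega_{\rm F}^3\,d\omega_{\rm F}/dT$, which is smaller at low temperature for both relaxation laws of Ref.~\cite{tb}. In this situation, the jumps that remove shear waves already guarantee more heat capacity than the anomaly takes away.

Our proofs have two limits. They use the positivity of $K_\sigma$ and so do not apply to fermions. They also require a smooth potential, so cores may be high and steep but must be finite. Removing these restrictions and reaching Landau's coefficient remain open.

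To conclude, the protection of the heat capacity by longitudinal fluctuations, proposed in Ref.~\cite{tb} for a model spectrum, is an exact property of stable Bose and exchange-free liquids. Whatever the temperature dependence of their excitations, their specific heat is at least a fixed multiple of $\min(T^d,1)$ at every temperature.

\end{document}
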